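\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathcal{H}'}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cLR}{\mathcal{LR}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tba}{\tilde{\mathbf{a}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\conj}[1]{\textbf{P#1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

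\title{A short proof of Lusztig's conjectures for $\tilde{C}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Guilhot and Parkinson that Lusztig's conjectures \conj{1}--\conj{15} hold in type $\tilde{C}_2$ for every positive weight function. All parameters are treated at once. The argument rests on one estimate for the squares $C_xC_{x^{-1}}$, proved by plane geometry, from which the fifteen statements are deduced formally. It uses no prior knowledge of the cells, no Plancherel formula and no machine computation.
\end{abstract}

\maketitle

\section*{Introduction}

Lusztig's conjectures \conj{1}--\conj{15} \cite[Chapter~14]{Lus} describe how the Kazhdan--Lusztig cells of a weighted Coxeter group interact with the $\ba$-function and with the leading terms of the structure constants of its Hecke algebra. For finite and affine Weyl groups with equal parameters they follow from positivity. With unequal parameters positivity fails, and the conjectures have been approached one family at a time. Beyond the cases treated in \cite{Lus}, the known ones include:
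\begin{itemize}
\item finite dihedral groups and type $F_4$ \cite{Geck11};
\item the affine types $\tilde{G}_2$ \cite{GPG} and $\tilde{C}_2$ \cite{GPC};
\item Coxeter groups with complete graph and right-angled Coxeter groups \cite{Xie21};
\item hyperbolic Coxeter groups of rank $3$ \cite{GX}.
\end{itemize}

This paper gives a new proof in type $\tilde{C}_2$. Call $d$ a \emph{factor} of $w$ if some reduced word for $w$ contains a reduced word for $d$ as a consecutive subword.

\begin{Main}
Let $(W,S)$ be of type $\tilde{C}_2$ and let $L$ be any positive weight function. Then \conj{1}--\conj{15} hold. Moreover $\ba(w)$ is the largest of the following numbers:
\begin{itemize}
\item $L(w_I)$, where $I\subsetneq S$ and the longest element $w_I$ of $W_I$ is a factor of $w$;
\item $2L(s)-L(t)$, where $s,t\in S$, $st$ has order $4$, $L(s)>L(t)$, and $sts$ is a factor of $w$.
\end{itemize}
\end{Main}

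The proof of Guilhot and Parkinson \cite{GPC} starts from Guilhot's determination of the cells \cite{Gui10}, which divides the parameter space into $55$ regions. They attach a representation to each two-sided cell and compute its leading matrices, by machine for the finite cells and by enumerating folded alcove paths for the infinite ones. They then apply the explicit Plancherel formula of \cite{Par}, and obtain \conj{15} from a theorem of Xie \cite{Xie15}. None of these results is used here. We need only the basic facts about the Kazhdan--Lusztig basis recalled in Section~\ref{sec:KL}. On the other hand, we do not recover the explicit leading matrices or the asymptotic Plancherel formula of \cite{GPC}.

Our framework is due to Xie \cite{Xie21}. It is a descending induction on the value of $\ba$, carried out in quotients of the Hecke algebra that carry an approximate trace. The formula for $\ba$ above is the one found in \cite{Xie21,GX} for other groups. In \cite[Section~3]{GX}, Gao and Xie reduce \conj{1}--\conj{15} to three properties of general products in these quotients. They verify the properties for hyperbolic groups by an extensive case analysis, and refer to \cite{GPG,GPC} for the affine groups. Three observations allow us to do with much less.

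(a) The leading terms of the structure constants define a ring with a positive definite invariant form. An element $f$ of such a ring multiplies trivially as soon as $ff^*=0$. So only the squares $C_xC_{x^{-1}}$ have to be estimated. This takes three cases, according to the position of the alcove of $x^{-1}$ relative to the fundamental alcove. The main tool is a degree bound of Guilhot \cite{Gui08}, which we reprove.

(b) A product formula, similar to the decomposition formulae of \cite{Xie15,Xie21}, then follows from bar invariance, with no further estimates. It closes the induction and, as in those papers, it gives \conj{15}.

(c) The Duflo involution of a right cell is found by minimising a length. It has the form $udu^{-1}$ with $d$ in a finite parabolic subgroup, in line with the conjectures of Belolipetsky and Gunnells \cite{BG}.

Section~\ref{sec:KL} fixes notation and states the conjectures. Section~\ref{sec:geom} contains the alcove geometry, and Section~\ref{sec:est} the estimate for squares. In Section~\ref{sec:afn} we run the induction and compute the $\ba$-function, and Section~\ref{sec:rest} treats \conj{15} and the Duflo involutions. The Theorem is the combination of Theorems~\ref{thm:ind} and~\ref{thm:P15} with Corollaries~\ref{cor:first} and~\ref{cor:last}.

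\section{Kazhdan--Lusztig theory}\label{sec:KL}

All the facts in this section can be found in \cite{Lus}. Let $(W,S)$ be a Coxeter system with length function $\ell$ and identity $e$. We write $x\cdot y$ for the product $xy$ when $\ell(xy)=\ell(x)+\ell(y)$, and similarly for longer products. Thus $d$ is a factor of $w$ if $w=u\cdot d\cdot v$ for some $u,v$. It is a \emph{prefix} if one can take $u=e$. Let $L:W\to\mathbb{N}$ be a positive weight function, so that $L(x\cdot y)=L(x)+L(y)$ and $L(s)>0$ for $s\in S$.

\subsection{The Hecke algebra and its bases}

Let $\sR=\nZ[q,q^{-1}]$, $q_s=q^{L(s)}$ and $Q_s=q_s-q_s^{-1}$. The Hecke algebra $\cH$ has an $\sR$-basis $(T_w)_{w\in W}$ with $T_xT_y=T_{x\cdot y}$ for reduced products and $T_s^2=1+Q_sT_s$. The \emph{degree} of $h\in\cH$ is the largest degree in $q$ of its coefficients, with $\deg 0=-\infty$.

The bar involution is the ring automorphism with $q\mapsto q^{-1}$ and $T_w\mapsto T_{w^{-1}}^{-1}$. For each $w$ there is a unique bar invariant element $C_w$ with $\deg(C_w-T_w)<0$, and
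\[
C_w=T_w+\sum_{y<w}P_{y,w}T_y .
\]
The degree of an element is the same whether it is computed in the basis $(T_w)$ or in the basis $(C_w)$. The $\sR$-linear anti-involution $*$ with $T_w^*=T_{w^{-1}}$ satisfies $C_w^*=C_{w^{-1}}$.

Let $\Tr(h)$ be the coefficient of $T_e$ in $h$. Then $\Tr(T_xT_y)=\delta_{x,y^{-1}}$, and so
\begin{equation}\label{eq:trace}
\Tr(C_xC_y)\in\delta_{x,y^{-1}}+q^{-1}\nZ[q^{-1}].
\end{equation}

For $I\subseteq S$, the elements $C_w$ with $w\in W_I$ form the Kazhdan--Lusztig basis of the Hecke algebra $\cH_I$ of $W_I$. If $W_I$ is finite then
\begin{equation}\label{eq:longest}
C_{w_I}=\sum_{v\in W_I}q^{L(v)-L(w_I)}T_v,\qquad T_vC_{w_I}=q^{L(v)}C_{w_I}\quad(v\in W_I).
\end{equation}
Suppose that $I=\{s,t\}$, that $st$ has order $4$, and that $L(s)>L(t)$. Put $\mu=q_sq_t^{-1}+q_s^{-1}q_t$. Multiplying out gives
\[
C_sC_tC_s-\mu C_s=T_{sts}+q_s^{-1}(T_{st}+T_{ts})+q_s^{-2}T_t-q_s^{-1}Q_tC_s .
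\]
This element is bar invariant and differs from $T_{sts}$ in negative degree, so it is $C_{sts}$. One more multiplication gives the last identity in
\begin{equation}\label{eq:sts}
C_{sts}=C_sC_tC_s-\mu C_s,\qquad C_sC_{sts}=(q_s+q_s^{-1})C_{sts},\qquad C_tC_{sts}=C_{w_I}.
\end{equation}

\subsection{Cells and Lusztig's conjectures}

Write $C_xC_y=\sum_z h_{x,y,z}C_z$. The coefficients $h_{x,y,z}$ are bar invariant. The preorders $\le_{\cR}$ and $\le_{\cL}$ are generated by the relations $z\le_{\cR}x$ and $z\le_{\cL}y$ whenever $h_{x,y,z}\ne0$. Together they generate $\le_{\cLR}$. The associated equivalence relations are $\sim_{\cR}$, $\sim_{\cL}$ and $\sim_{\cLR}$, and their classes are the right, left and two-sided cells. Inversion exchanges $\le_{\cR}$ and $\le_{\cL}$. If $w=x\cdot y$ then $h_{x,y,w}=1$, so $w\le_{\cR}x$ for every prefix $x$ of $w$.

Put $\ba(z)=\sup_{x,y}\deg h_{x,y,z}$; in our case this is finite by \eqref{eq:bounded} below. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $q^{\ba(z)}$ in $h_{x,y,z}$. Let $n_zq^{-\Delta(z)}$ be the leading term of $P_{e,z}=\Tr(C_z)$, and put $\cD=\{z\mid\ba(z)=\Delta(z)\}$. The conjectures are the following statements, in which all variables range over $W$ unless restricted.
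\begin{itemize}
\item[\conj{1}.] $\ba(z)\le\Delta(z)$.
\item[\conj{2}.] For $d\in\cD$, $\gamma_{x,y,d}\neq0$ implies $y=x^{-1}$.
\item[\conj{3}.] Given $x$, exactly one $d\in\cD$ has $\gamma_{x,x^{-1},d}\ne0$.
\item[\conj{4}.] $z'\le_{\cLR}z$ implies $\ba(z')\ge\ba(z)$.
\item[\conj{5}.] For $d\in\cD$, $\gamma_{x,x^{-1},d}\neq0$ implies $\gamma_{x,x^{-1},d}=n_d=\pm1$.
\item[\conj{6}.] Every $d\in\cD$ satisfies $d^2=e$.
\item[\conj{7}.] $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\item[\conj{8}.] $\gamma_{x,y,z}\ne0$ implies $x^{-1}\sim_{\cR}y$, $y^{-1}\sim_{\cR}z$ and $z^{-1}\sim_{\cR}x$.
\item[\conj{9}.] $z'\le_{\cL}z$ and $\ba(z')=\ba(z)$ imply $z'\sim_{\cL}z$.
\item[\conj{10}.] $z'\le_{\cR}z$ and $\ba(z')=\ba(z)$ imply $z'\sim_{\cR}z$.
\item[\conj{11}.] $z'\le_{\cLR}z$ and $\ba(z')=\ba(z)$ imply $z'\sim_{\cLR}z$.
\item[\conj{12}.] For $I\subseteq S$, the $\ba$-functions of $W_I$ and $W$ agree on $W_I$.
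\item[\conj{13}.] A right cell contains exactly one $d\in\cD$, and $\gamma_{x,x^{-1},d}\neq0$ for every $x$ in that cell.
\item[\conj{14}.] $z\sim_{\cLR}z^{-1}$.
\item[\conj{15}.] $\ba(w)=\ba(y)$ implies $\sum_{y'}h_{w,x',y'}\otimes h_{x,y',y}=\sum_{y'}h_{y',x',y}\otimes h_{x,w,y'}$ in $\sR\otimes_{\nZ}\sR$.
\end{itemize}

\section{The affine Weyl group of type $\tilde{C}_2$}\label{sec:geom}

\subsection{Walls and alcoves}

From now on $W$ is the group generated by the following reflections of $\nR^2$:
\[
s_0(X,Y)=(2-X,Y),\qquad s_1(X,Y)=(Y,X),\qquad s_2(X,Y)=(X,-Y).
\]
Their weights are $L(s_0)=c$, $L(s_1)=a$ and $L(s_2)=b$, with $a,b,c$ arbitrary positive integers. The \emph{walls} are the lines $X=k$, $Y=k$ and $X\pm Y=2k$ with $k\in\nZ$. They come in four \emph{directions}. Give the walls $X=k$ and $Y=k$ weight $b$ for $k$ even and weight $c$ for $k$ odd, and give the diagonal walls weight $a$. These weights are $W$-invariant, and the wall $H_s$ fixed by $s\in S$ has weight $L(s)$.

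The fundamental alcove is the open triangle $A_0=\{0<Y<X<1\}$, with vertices $(0,0)$, $(1,0)$ and $(1,1)$. The map $(X,Y)\mapsto(1-Y,1-X)$ preserves $A_0$. It exchanges $s_0$ with $s_2$, and hence the roles of $b$ and $c$.

Fix a point $o\in A_0$ and put $o_x=x^{-1}o$ for $x\in W$. Then $o_{xs}=so_x$, and $xs<x$ if and only if $H_s$ separates $A_0$ from $o_x$.

\begin{Lem}\label{lem:factor}
Let $i\equiv j \pmod 2$, and suppose that each of the four walls through $(i,j)$ separates $A_0$ from $o_x$. Then $x$ has the factor $s_1s_2s_1s_2$ if $i$ is even, and the factor $s_0s_1s_0s_1$ if $i$ is odd.
\end{Lem}

\begin{proof}
The points $o$ and $o_x$ lie in opposite sectors at $(i,j)$. Let $B$ and $B'$ be the alcoves with vertex $(i,j)$ in these two sectors, and let $H$ be a wall through $(i,j)$. Among the walls in the direction of $H$, only $H$ separates $B$ from $B'$. Those separating $A_0$ from $B$ lie strictly on one side of $H$, and those separating $B'$ from $x^{-1}A_0$ lie strictly on the other.

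Hence the concatenation of minimal galleries $A_0\to B\to B'\to x^{-1}A_0$ crosses no wall twice, and it spells a reduced word for $x^{-1}$. Its middle part is a half turn around $(i,j)$, which is $W$-conjugate to $(0,0)$ or $(1,1)$ according to the parity of $i$. So this part spells the stated involution.
\end{proof}

\subsection{Products in the standard basis}

Let $x,y\in W$. In each direction, take the largest weight of a wall separating $A_0$ from both $o_x$ and $o_y$, or $0$ if there is no such wall. Let $\kappa(x,y)$ be the sum of these four numbers.

A wall that separates $A_0$ from both points has the whole segment $[o_x,o_y]$ strictly on its far side. This has two consequences.
\begin{itemize}
\item[(K1)] If $[o_x,o_y]$ meets the closure $\overline{A}_0$, then $\kappa(x,y)=0$.
\item[(K2)] If a wall that meets $\overline{A}_0$ separates $o_x$ from $o_y$, then its direction contributes $0$ to $\kappa(x,y)$.
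\end{itemize}

The next lemma is a case of \cite[Theorem~2.4]{Gui08}. We include a proof for completeness.

\begin{Lem}[Guilhot]\label{lem:kappa}
For all $x,y\in W$ we have $\deg T_xT_y^*\le\kappa(x,y)$.
\end{Lem}

\begin{proof}
We use induction on $\ell(y)$, the case $y=e$ being clear. Choose $s\in S$ with $ys<y$. Then
\[
T_xT_y^*=\begin{cases}T_{xs}T_{ys}^*&\text{if $xs>x$,}\\ T_{xs}T_{ys}^*+Q_sT_xT_{ys}^*&\text{if $xs<x$.}\end{cases}
\]
A wall separating $A_0$ from both $o_{xs}$ and $o_{ys}$ is not $H_s$, so its image under $s$ separates $A_0$ from both $o_x$ and $o_y$. Hence $\kappa(xs,ys)\le\kappa(x,y)$. It remains to show that $\kappa(x,ys)+L(s)\le\kappa(x,y)$ when $xs<x$.

The direction of $H_s$ contributes at least $L(s)$ to $\kappa(x,y)$, and nothing to $\kappa(x,ys)$ by (K2). For the other directions, move the origin to the midpoint of the side $H_s\cap\overline{A}_0$, so that $s$ is linear. Let $\beta$ run over the six unit normals to these directions. Let $f_\beta(r)$ be the largest weight of a wall $\langle\beta,\cdot\rangle=k$ with $0<k<r$, or $0$ if there is none. Then $f_\beta$ is nondecreasing and $f_{s\beta}=f_\beta$. The three directions contribute
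\[
\sum_\beta f_\beta\big(\min(\langle\beta,o_x\rangle,\langle\beta,o_y\rangle)\big)
\]
to $\kappa(x,y)$. Their contribution to $\kappa(x,ys)$ is the same sum with $\langle s\beta,o_y\rangle$ in place of $\langle\beta,o_y\rangle$.

The terms with $s\beta=\beta$ agree. Consider a pair $\beta\neq s\beta$. Since $o_x$ and $o_y$ lie on the same side of $H_s$, we can order the pair so that
\[
u_1=\langle\beta,o_x\rangle\ge u_2=\langle s\beta,o_x\rangle\quad\text{and}\quad v_1=\langle\beta,o_y\rangle\ge v_2=\langle s\beta,o_y\rangle .
\]
One of $\min(u_1,v_2)$ and $\min(u_2,v_1)$ equals $\min(u_2,v_2)$, and both are at most $\min(u_1,v_1)$. So the pair contributes no more to $\kappa(x,ys)$ than to $\kappa(x,y)$.
\end{proof}

In particular
\begin{equation}\label{eq:bounded}
\ba(z)\le N_0:=2a+2\max(b,c)\quad\text{for all $z\in W$.}
\end{equation}

\subsection{The $\tba$-function}

\begin{Def}
Let $\sF$ consist of the elements $w_I$ with $I\subsetneq S$ (including $w_\emptyset=e$), and of the elements $sts$ with $s,t\in S$, $st$ of order $4$ and $L(s)>L(t)$. Put $\lambda(w_I)=L(w_I)$ and $\lambda(sts)=2L(s)-L(t)$. For $w\in W$ let
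\[
\tba(w)=\max\{\lambda(d)\mid d\in\sF\text{ is a factor of }w\}.
\]
\end{Def}

Every $d\in\sF$ satisfies $d^2=e$ and $\tba(d)=\lambda(d)$. We have $\tba(w^{-1})=\tba(w)\le N_0$, and $\tba(y)\le\tba(w)$ for every factor $y$ of $w$. If $st$ has order $4$ then, whatever the weights,
\begin{equation}\label{eq:stsfactor}
\tba(w)\ge 2L(s)-L(t)\quad\text{whenever $sts$ is a factor of $w$,}
\end{equation}
because $2L(s)-L(t)\le\lambda(s)$ when $L(s)\le L(t)$.

\section{An estimate for squares}\label{sec:est}

The following theorem contains all the case analysis in the paper.

\begin{Th}\label{thm:square}
If $\tba(x)<\ba(z)$, then $\deg h_{x,x^{-1},z}<\ba(z)$.
\end{Th}

\begin{proof}
Fix $z$ and put $M=\ba(z)$. For $h\in\cH$ let $\deg_zh$ be the degree of the coefficient of $C_z$ in $h$, so that $\deg_zh\le\deg h$. By the definition of $\ba(z)$,
\begin{equation}\label{eq:M}
\deg_z(gh)\le M+\deg g+\deg h\quad\text{for all $g,h\in\cH$.}
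\end{equation}
Since $\deg(C_x-T_x)<0$, it is enough to prove that
\[
\tba(x)<M\quad\Longrightarrow\quad\deg_zT_xT_x^*<M .
\]
We use induction on $\ell(x)$. The case $x=e$ is clear, since $\tba(e)=0$. Let $x\ne e$ and $\tba(x)<M$. By induction, $\deg_zT_yT_y^*<M$ for every proper prefix $y$ of $x$.

If $xs<x$ then $T_xT_x^*=T_{xs}T_{xs}^*+Q_sT_xT_{xs}^*$. So, by Lemma~\ref{lem:kappa}, we are done if
\begin{equation}\label{eq:easy}
L(s)+\kappa(x,xs)\le\tba(x)\quad\text{for some $s\in S$ with $xs<x$.}
\end{equation}
Let $m$ be the point of the triangle $\overline{A}_0$ nearest to $o_x$. By the symmetry exchanging $s_0$ and $s_2$, we may assume that $m\ne(1,1)$.

\medskip
\noindent\emph{Case 1: $m$ is interior to the side lying on $H_s$.} Then $xs<x$, and $m$ is the midpoint of $[o_x,o_{xs}]$. So $\kappa(x,xs)=0$ by (K1), and \eqref{eq:easy} holds.

\medskip
\noindent\emph{Case 2: $m=(1,0)$.} Then $o_x$ lies in the quadrant $X>1$, $Y<0$, so $x=u\cdot s_0s_2$ for some $u$. From $T_{s_0s_2}^2=T_{s_0}^2+T_{s_2}^2-1+Q_{s_0}Q_{s_2}T_{s_0s_2}$ we get
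\[
T_xT_x^*=T_{us_0}T_{us_0}^*+T_{us_2}T_{us_2}^*-T_uT_u^*+Q_{s_0}Q_{s_2}T_xT_u^* .
\]
The first three terms are covered by induction. The midpoint of $[o_x,o_u]$ is $m$, so $\kappa(x,u)=0$. The last term therefore has degree at most $b+c\le\tba(x)<M$.

\medskip
\noindent\emph{Case 3: $m=(0,0)$.} Then $o_x$ lies in the cone $X<0$, $X+Y<0$. Let $I=\{s_1,s_2\}$, and let $u$ be the shortest element of $xW_I$. Then $o_u=(U,V)$ with $U>V>0$. The cone is the union of three sectors, which correspond to
\[
\begin{array}{lll}
\text{(i)}&x=u\cdot w_I,&o_x=(-U,-V);\\
\text{(ii)}&x=u\cdot s_1s_2s_1,&o_x=(-U,V);\\
\text{(iii)}&x=u\cdot s_2s_1s_2,&o_x=(-V,-U).
\end{array}
\]

Consider (i), where $\tba(x)\ge2a+2b$. If $V>1$, then Lemma~\ref{lem:factor} applies at $(-1,-1)$. This gives $\tba(x)=N_0\ge M$, contrary to assumption. So $V<1$. A wall separating $A_0$ from both $o_x$ and $o_{xs_1}=(-V,-U)$ is then $X=0$, or $Y=0$, or of the form $X+Y=2k$. Hence $L(s_1)+\kappa(x,xs_1)\le 2a+2b$, and \eqref{eq:easy} holds.

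In (ii) and (iii) write $x=u\cdot sts$ with $I=\{s,t\}$. We claim that
\begin{equation}\label{eq:claim}
2L(s)-L(t)+\kappa(x,u)\le\tba(x).
\end{equation}
If $\kappa(x,u)=0$, this is \eqref{eq:stsfactor}. Suppose that $\kappa(x,u)>0$. The three walls through $(0,0)$ other than $H_t$ separate $o_x$ from $o_u$. So, by (K2), only the direction of $H_t$ contributes to $\kappa(x,u)$.
\begin{itemize}
\item In (ii) this forces $V>1$. Lemma~\ref{lem:factor} applies at $(-1,1)$ and gives $\tba(x)\ge2a+2c$. The left side of \eqref{eq:claim} is at most $2a-b+\max(b,c)<2a+2c$.
\item In (iii) it forces $U-V>2$. Lemma~\ref{lem:factor} applies at $(0,-2)$ and gives $\tba(x)\ge2a+2b$. The left side of \eqref{eq:claim} is $2b$.
\end{itemize}
This proves the claim.

Now $T_{sts}^2=T_{st}T_{ts}+Q_sT_{tst}+Q_s^2T_{w_I}$. Eliminating $T_{w_I}$ by means of \eqref{eq:longest} gives
\begin{equation}\label{eq:identity}
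\begin{aligned}
T_{sts}^2={}&T_{st}T_{ts}-q_t^{-1}Q_s^2T_{sts}\\
&+Q_s^2C_{w_I}+q_s^{-2}Q_sT_{tst}\\
&-q_s^{-1}q_t^{-1}Q_s^2(T_{st}+T_{ts}+q_t^{-1}T_s)-q_s^{-2}q_t^{-1}Q_s^2(T_t+q_t^{-1}T_e).
\end{aligned}
\end{equation}
For $h\in\cH_I$ put $[h]=\deg_z(T_uhT_u^*)$. We must show that $[T_{sts}^2]<M$, and we bound each term of \eqref{eq:identity}.

On the first line, $[T_{st}T_{ts}]=\deg_zT_{xs}T_{xs}^*<M$ by induction. By Lemma~\ref{lem:kappa} and \eqref{eq:claim},
\[
[q_t^{-1}Q_s^2T_{sts}]\le2L(s)-L(t)+\kappa(x,u)\le\tba(x)<M .
\]
For the other terms, note that $T_uT_v=T_{uv}$ for $v\in W_I$. So \eqref{eq:M} gives $[gh]\le M$ for all $g,h\in\cH_I$ of degree at most $0$. In particular $[T_v]\le M$ for all $v\in W_I$. Apply the same bound to the right sides of
\[
q^{L(w_I)}C_{w_I}=T_{w_I}C_{w_I},\quad Q_sT_s=T_sT_s-T_e,\quad Q_sT_{st}=T_sT_{st}-T_t,\quad Q_sT_{ts}=T_{ts}T_s-T_t .
\]
This yields $[C_{w_I}]\le M-2L(s)-2L(t)$, and $[T_v]\le M-L(s)$ for $v\in\{s,st,ts\}$. The four remaining terms of \eqref{eq:identity} are therefore bounded, in order, by $M-2L(t)$, $M-L(s)$, $M-L(t)$ and $M-L(t)$. All of these are less than $M$.
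\end{proof}

\section{The $\ba$-function}\label{sec:afn}

Let $W_N=\{w\mid\tba(w)=N\}$, and define $W_{\le N}$, $W_{\ge N}$ and $W_{>N}$ similarly. (From here on an integer subscript always has this meaning.) Let $\sF_N=\sF\cap W_N$. Let $\cH_{\ge N}$ and $\cH_{>N}$ be the spans of the $C_w$ with $w\in W_{\ge N}$ and $w\in W_{>N}$.

\begin{Th}\label{thm:ind}
The following hold for every integer $N\ge0$.
\begin{enumerate}
\item[(a)] $\cH_{\ge N}$ is a two-sided ideal of $\cH$.
\item[(b)] $\ba(z)=N\le\Delta(z)$ for all $z\in W_N$.
\item[(c)] If $z\in W_N$ and $\gamma_{x,y,z}\ne0$, then $x,y\in W_N$.
\end{enumerate}
In particular $\ba=\tba$.
\end{Th}

The theorem is trivial for $N>N_0$, and we prove it by descending induction. Fix $N\ge0$ and assume (a)--(c) for all larger integers. The algebra $\bH=\cH/\cH_{>N}$ inherits the bar involution and $*$. We keep the same notation for the images of elements of $\cH$, so that $\bH$ has basis $\{C_w\mid w\in W_{\le N}\}$.

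\subsection{The ring of leading terms}

The trace argument in this subsection follows \cite[Section~3]{Xie21}. Define an $\sR$-linear form $\Tr'$ on $\bH$ by $\Tr'(C_z)=P_{e,z}$ for $z\in W_{\le N}$. Then
\begin{equation}\label{eq:trace2}
\Tr'(C_xC_y)\in\delta_{x,y^{-1}}+q^{-1}\nZ[q^{-1}]\quad\text{for $x,y\in W_{\le N}$.}
\end{equation}
Indeed, $\Tr(C_xC_y)-\Tr'(C_xC_y)$ is a sum of terms $h_{x,y,z}P_{e,z}$ with $z\in W_n$ and $n>N$. By (b) and (c) for $n$, we have $\deg h_{x,y,z}<n$ and $\deg P_{e,z}\le-n$. So \eqref{eq:trace2} follows from \eqref{eq:trace}.

Let $M$ be the least integer with $M\ge N$ and $M\ge\ba(z)$ for all $z\in W_{\le N}$. It exists by \eqref{eq:bounded}. Let $\cJ$ be the free $\nZ$-module with basis $\{J_w\mid w\in W_{\le N}\}$ and multiplication
\[
J_xJ_y=\sum_{z\in W_{\le N}}(\text{coefficient of $q^M$ in $h_{x,y,z}$})\,J_z .
\]
Comparing coefficients of $q^{2M}$ in $(C_xC_y)C_z=C_x(C_yC_z)$ shows that $\cJ$ is associative. It has the anti-involution $J_w^*=J_{w^{-1}}$. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\cJ$ for which the $J_w$ are orthonormal.

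\begin{Lem}\label{lem:J}
For all $f,g,h\in\cJ$ we have
\begin{equation}\label{eq:adj}
\langle fg,h^*\rangle=\langle gh,f^*\rangle\quad\text{and}\quad\langle fg,h\rangle=\langle g,f^*h\rangle=\langle f,hg^*\rangle .
\end{equation}
Moreover $M=N$, and $\langle J_xJ_y,J_z^*\rangle\neq0$ implies $x,y,z\in W_N$.
\end{Lem}

\begin{proof}
By \eqref{eq:trace2}, the coefficient of $q^M$ in $\Tr'((C_xC_y)C_z)$ is $\langle J_xJ_y,J_z^*\rangle$, and the coefficient of $q^M$ in $\Tr'(C_x(C_yC_z))$ is $\langle J_yJ_z,J_x^*\rangle$. This gives the first identity. The others follow because $*$ is an isometric anti-involution.

Suppose that $J_xJ_y\ne0$. Then $\langle J_x,J_xJ_yJ_y^*\rangle=\langle J_xJ_y,J_xJ_y\rangle>0$, so $J_yJ_y^*\ne0$. Thus some $w\in W_{\le N}$ has $\deg h_{y,y^{-1},w}=M$, and hence $\ba(w)=M$. Theorem~\ref{thm:square} now gives $\tba(y)\ge M$. Since $\tba(y)\le N\le M$, we conclude that $M=N$ and $y\in W_N$. The last assertion follows by cyclic symmetry.

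Finally, if $M>N$, then $\deg h_{x,y,z}=M$ for some $z\in W_{\le N}$ and some $x,y$. We have $x,y\in W_{\le N}$ because $\cH_{>N}$ is an ideal. So $J_xJ_y\neq0$, which we have just seen forces $M=N$.
\end{proof}

\subsection{A product formula}

For $d\in\sF_N$ let $\Gamma_d$ be the set of $x\in W_N$ of the form $x=u\cdot d$. Part (2) of the next lemma is an instance of the induction of cells \cite{Geck03}.

\begin{Lem}\label{lem:left}
Let $d\in\sF_N$. The following hold in $\bH$.
\begin{enumerate}
\item $C_d^2=\eta_dC_d$, where $\eta_d\in\sR$ is bar invariant with leading term $\eps_dq^N$ and $\eps_d=\pm1$.
\item The left ideal $\bH C_d$ has basis $\{C_x\mid x\in\Gamma_d\}$. For $x=u\cdot d\in\Gamma_d$ we have $C_x=g_xC_d$, where $g_x-T_u$ is a linear combination of elements $T_{u'}$ with $\ell(u')<\ell(u)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $d=w_I$, then \eqref{eq:longest} gives $\eta_d=q^{-L(d)}\sum_{v\in W_I}q^{2L(v)}$. If $d=sts$, put $I=\{s,t\}$. Then $\tba(w_I)>N$, so $C_{w_I}=0$ in $\bH$, and \eqref{eq:sts} gives $\eta_d=-\mu(q_s+q_s^{-1})$. In both cases $\eta_d$ is as stated.

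(2) We first work in $\cH$. Let $E=\{d,w_I\}$, a set with one or two elements. By \eqref{eq:longest} and \eqref{eq:sts}, the $C_v$ with $v\in E$ span a left ideal of $\cH_I$. So the left ideal $\cM$ that they generate in $\cH$ is spanned by the elements $T_uC_v$, where $v\in E$ and $u$ is shortest in $uW_I$. Each such element is $T_{uv}$ plus terms of smaller length and negative degree.

We show by induction on $\ell(uv)$ that $C_{uv}-T_uC_v$ is a linear combination of the spanning elements $T_{u'}C_{v'}$ with $\ell(u'v')<\ell(uv)$. The element $C_uC_v-T_uC_v$ lies in $\cM$ and involves only lengths less than $\ell(uv)$. By triangularity and induction it equals $\sum r_yC_y$, where $y$ runs over the elements $u'v'$ shorter than $uv$. Choose bar invariant $r_y'\in\sR$ with $\deg(r_y-r'_y)<0$. Then $C_uC_v-\sum r_y'C_y$ is bar invariant and differs from $T_{uv}$ in negative degree. So it equals $C_{uv}$, which completes the induction.

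Thus the $C_{uv}$ form a basis of $\cM$. The image of $\cM$ in $\bH$ is $\bH C_d$, and $C_{uv}$ survives exactly when $v=d$ and $ud\in W_N$. Every $u\cdot d\in\Gamma_d$ arises in this way: if $u$ were not shortest in $uW_I$, then we would have $d\neq w_I$ and $w_I$ would be a factor of $u\cdot d$, giving $\tba(ud)>N$.
\end{proof}

Let $\phi:\sR\otimes\cJ\to\bH$ be the $\sR$-linear bijection with $\phi(J_w)=C_w$. Let $\cJ_N$ be the $\nZ$-span of the $J_w$ with $w\in W_N$. By Lemma~\ref{lem:J}, every product in $\cJ$ lies in $\cJ_N$.

\begin{Lem}\label{lem:prod}
Let $d\in\sF_N$, and let $x=u\cdot d$ and $y=v\cdot d$ lie in $\Gamma_d$.
\begin{enumerate}
\item In $\bH$ we have $g_xC_dg_y^*=\eps_d\,\phi(J_xJ_y^*)$ and $C_xC_y^*=\eps_d\eta_d\,\phi(J_xJ_y^*)$.
\item Modulo the span of the $J_z$ with $\ell(z)<\ell(u)+\ell(d)+\ell(v)$, the element $\eps_dJ_xJ_y^*$ equals $J_{udv^{-1}}$ if $udv^{-1}$ is a reduced product lying in $W_N$, and equals $0$ otherwise.
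\end{enumerate}
Moreover, as $d$, $x$ and $y$ vary, the products $J_xJ_y^*$ span $\cJ_N$ over $\nZ$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:left}, $C_xC_y^*=\eta_d\,g_xC_dg_y^*$. So the coefficient of $C_z$ in $g_xC_dg_y^*$ is $h_{x,y^{-1},z}/\eta_d$. This Laurent polynomial is bar invariant, and its degree is at most $0$ because $M=N$. It is therefore an integer, namely $\eps_d$ times the coefficient of $q^N$ in $h_{x,y^{-1},z}$. This proves (1).

Statement (2) follows, since $g_xC_dg_y^*$ equals $T_uT_dT_v^*$ plus terms of length less than $\ell(u)+\ell(d)+\ell(v)$.

Every $w\in W_N$ can be written as $u\cdot d\cdot v^{-1}$ with $d\in\sF_N$, and then $ud,vd\in\Gamma_d$. So the last assertion follows from (2) by induction on $\ell(w)$.
\end{proof}

\subsection{Conjectures \conj{1}, \conj{4}, \conj{7}, \conj{8} and \conj{12}}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
(a) By Lemma~\ref{lem:left}, the two-sided ideal $\sum_{d\in\sF_N}\bH C_d\bH$ is spanned by the elements $g_xC_dg_y^*$ with $d\in\sF_N$ and $x,y\in\Gamma_d$. By Lemma~\ref{lem:prod} it is therefore the span of the $C_w$ with $w\in W_N$. Its preimage in $\cH$ is $\cH_{\ge N}$.

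(b) Let $z\in W_N$. We have $\ba(z)\le M=N$. Equality holds because $J_z$ occurs in some product, by Lemma~\ref{lem:prod}. For $x,y\in\Gamma_d$, Lemma~\ref{lem:prod}(1) and \eqref{eq:trace2} show that $\Tr'\phi(J_xJ_y^*)$ has degree at most $-N$. These products span $\cJ_N$ over $\nZ$, so $P_{e,z}=\Tr'\phi(J_z)$ has degree at most $-N$. That is, $\Delta(z)\ge N$.

(c) If $z\in W_N$ and $\gamma_{x,y,z}\ne0$, then $x,y\in W_{\le N}$ because $\cH_{>N}$ is an ideal. By (b) we have $\gamma_{x,y,z}=\langle J_xJ_y,J_z^*\rangle$, and Lemma~\ref{lem:J} applies.
\end{proof}

The induction is complete, so the constructions and lemmas of this section are available for every $N$. We have
\begin{equation}\label{eq:gamma}
\gamma_{x,y,z}=\langle J_xJ_y,J_z^*\rangle\quad\text{for $x,y,z\in W_N$,}
\end{equation}
and $\gamma_{x,y,z}=0$ unless $x$, $y$ and $z$ lie in the same set $W_N$.

\begin{Cor}\label{cor:first}
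Conjectures \conj{1}, \conj{4}, \conj{7}, \conj{8} and \conj{12} hold.
\end{Cor}

\begin{proof}
\conj{1} and \conj{4} follow from parts (a) and (b) of Theorem~\ref{thm:ind}, and \conj{7} follows from \eqref{eq:gamma} and \eqref{eq:adj}.

If $\gamma_{x,y,z}\ne0$ then $z^{-1}\le_{\cR}x$. Also $\gamma_{y,z,x}\ne0$, so $x^{-1}\le_{\cL}z$, that is, $x\le_{\cR}z^{-1}$. Thus $z^{-1}\sim_{\cR}x$, and \conj{8} follows by cyclic symmetry.

For \conj{12}, let $w\in W_I\cap W_N$. The $\ba$-value of $w$ in $W_I$ is at most $\ba(w)=N$. Write $w=u\cdot d\cdot v^{-1}$ with $d\in\sF_N$. Then $ud$ and $dv^{-1}$ lie in $W_I$, and $\deg h_{ud,dv^{-1},w}=N$ by Lemma~\ref{lem:prod}(2). So the two values agree.
\end{proof}

\section{The remaining conjectures}\label{sec:rest}

\subsection{Conjecture \conj{15}}

\begin{Th}\label{thm:P15}
Conjecture \conj{15} holds.
\end{Th}

\begin{proof}
Fix $N$ and $x,x'\in W$. Define $(\sR\otimes\sR)$-linear operators $\sigma$ and $\rho$ on $(\sR\otimes\sR)\otimes\cJ_N$ by
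\[
\sigma(J_w)=\sum_{y\in W_N}(1\otimes h_{x,w,y})J_y,\qquad\rho(J_w)=\sum_{y\in W_N}(h_{w,x',y}\otimes1)J_y .
\]
For $w,y\in W_N$, only the terms with $y'\in W_N$ contribute to the sums in \conj{15}, by \conj{4}. So we must show that $\sigma\rho=\rho\sigma$.

Let $d\in\sF_N$ and $u,v\in\Gamma_d$. By Lemma~\ref{lem:left}, $C_xC_u=\sum_{u'\in\Gamma_d}h_{x,u,u'}C_{u'}$ in $\bH$. Multiply on the right by $C_v^*$, apply Lemma~\ref{lem:prod}(1) and cancel $\eps_d\eta_d$. This gives
\[
C_x\,\phi(J_uJ_v^*)=\sum_{u'\in\Gamma_d}h_{x,u,u'}\,\phi(J_{u'}J_v^*).
\]
Products in $\cJ$ have integer coefficients, so this is the first of the two formulae
\[
\sigma(J_uJ_v^*)=\sum_{u'\in\Gamma_d}(1\otimes h_{x,u,u'})J_{u'}J_v^*,\qquad
\rho(J_uJ_v^*)=\sum_{v'\in\Gamma_d}(h_{v^{-1},x',v'^{-1}}\otimes1)J_uJ_{v'}^* .
\]
The second is symmetric. Hence $\sigma\rho$ and $\rho\sigma$ agree on the products $J_uJ_v^*$, and these span $\cJ_N$.
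\end{proof}

Take $x\in W_N$ and extract the coefficient of $q^N$ in the second tensor factor. We find that left multiplication by any element of $\cJ_N$ commutes with the $\sR$-linear operators
\begin{equation}\label{eq:right}
J_w\longmapsto\sum_{y\in W_N}h_{w,x',y}J_y\qquad(x'\in W)
\end{equation}
on $\sR\otimes\cJ_N$.

\subsection{Duflo involutions}

Consider the equivalence relation on $W_N$ generated by the restriction of $\le_{\cR}$, and let $\Up$ be one of its classes. If $u\cdot d\cdot v\in\Up$ with $d\in\sF_N$, then the prefix $ud$ also lies in $\Up$. We may therefore choose $x=u\cdot d\in\Up$, with $d\in\sF_N$, for which
\[
k=2\ell(u)+\ell(d)
\]
is as small as possible. Put $d_\Up=udu^{-1}$, so that $d_\Up^2=e$.

\begin{Th}\label{thm:duflo}
The class $\Up$ is a right cell, $\cD\cap\Up=\{d_\Up\}$, and $n_{d_\Up}=\eps_d$. For $w\in W_N$ we have
\begin{equation}\label{eq:unit}
J_{d_\Up}J_w=\begin{cases}\eps_dJ_w&\text{if $w\in\Up$,}\\0&\text{otherwise.}\end{cases}
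\end{equation}
\end{Th}

\begin{proof}
Let $p=J_xJ_x^*$. From $C_xC_d=\eta_dC_x$ we get $J_xJ_d=\eps_dJ_x$. So \eqref{eq:adj} gives
\begin{equation}\label{eq:norm}
\langle J_x^*J_x,J_d\rangle=\eps_d\quad\text{and}\quad\langle p,p\rangle=\langle J_x^*J_x,J_x^*J_x\rangle .
\end{equation}
In particular $p\ne0$.

Suppose that $J_z$ occurs in $p$. Then $z\in W_N$ and $z\le_{\cR}x$, so $z\in\Up$. Since $p^*=p$, also $z^{-1}\in\Up$. Write $z=u_1\cdot d_1\cdot u_2^{-1}$ with $d_1\in\sF_N$. The prefixes $u_1d_1$ of $z$ and $u_2d_1$ of $z^{-1}$ both lie in $\Up$. So $2\ell(u_i)+\ell(d_1)\ge k$ for $i=1,2$, and averaging gives $\ell(z)\ge k$. By Lemma~\ref{lem:prod}(2), it follows that $p=\eps_dJ_{d_\Up}$ and $d_\Up\in\Up$.

Thus $\langle p,p\rangle=1$, and \eqref{eq:norm} forces $J_x^*J_x=\eps_dJ_d$. Hence $pJ_x=J_x$ and $p^2=p$. Left multiplication by $p$ is therefore an orthogonal projection of $\cJ_N$. For $w\in W_N$, the squared norms of $pJ_w$ and $J_w-pJ_w$ are nonnegative integers with sum $1$. So each $J_w$ is an eigenvector of $p$, with eigenvalue $0$ or $1$.

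Since $p$ commutes with the operators \eqref{eq:right}, the eigenvalues of $J_w$ and $J_y$ agree whenever $w,y\in W_N$ and $h_{w,x',y}\ne0$ for some $x'$. By \conj{4}, a chain of such relations between two elements of $W_N$ stays in $W_N$. So the eigenvalue is constant on $\Up$, where it equals $1$ because $pJ_x=J_x$. Conversely, if $pJ_w=J_w$ then $\gamma_{d_\Up,w,w^{-1}}\ne0$, and so $w\sim_{\cR}d_\Up$ by \conj{8}. This proves \eqref{eq:unit} and shows that $\Up$ is a right cell.

Define a linear form $\theta$ on $\cJ_N$ by letting $\theta(J_w)$ be the coefficient of $q^{-N}$ in $P_{e,w}$. By \conj{1}, $\theta(J_w)$ equals $n_w$ if $w\in\cD$, and $0$ otherwise. For $y,w\in W_N$ we have $\Tr'(C_yC_w)=\sum_{z\in W_N}h_{y,w,z}P_{e,z}$. Taking constant terms and using \eqref{eq:trace2} gives $\theta(J_yJ_w)=\delta_{y,w^{-1}}$. So for $w\in\Up$,
\[
\theta(J_w)=\eps_d\,\theta(J_{d_\Up}J_w)=\eps_d\,\delta_{d_\Up,w},
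\]
which proves the remaining assertions.
\end{proof}

\begin{Cor}\label{cor:last}
Conjectures \conj{2}, \conj{3}, \conj{5}, \conj{6}, \conj{9}, \conj{10}, \conj{11}, \conj{13} and \conj{14} hold.
\end{Cor}

\begin{proof}
The classes $\Up$ are right cells, which is \conj{10}, and \conj{9} follows by inversion. By \conj{4}, a chain of relations $\le_{\cL}$ and $\le_{\cR}$ between two elements of $W_N$ stays in $W_N$. So \conj{9} and \conj{10} give \conj{11}.

By Theorem~\ref{thm:duflo}, $\cD$ consists of the elements $d_\Up$, one in each right cell. This gives \conj{6}. By \conj{7}, \eqref{eq:gamma} and \eqref{eq:unit}, for all $x,y\in W$,
\[
\gamma_{x,y,d_\Up}=\gamma_{d_\Up,x,y}=\begin{cases}n_{d_\Up}=\pm1&\text{if $x\in\Up$ and $y=x^{-1}$,}\\0&\text{otherwise.}\end{cases}
\]
This gives \conj{2}, \conj{3}, \conj{5} and \conj{13}. Finally, if $z\in\Up$ then $z\sim_{\cR}d_\Up=d_\Up^{-1}\sim_{\cL}z^{-1}$, which gives \conj{14}.
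\end{proof}

\end{document}
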